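\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\newcommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\av}{^{\rm av}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nw}[1]{\|#1\|_{*}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\mainmatter

\title{Out-of-equilibrium dynamics in the Hamiltonian Mean-Field model:
quasi-stationary states with infinitely many revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quasi-stationary states with infinitely many revivals}
\institute{}

\maketitle

\begin{abstract}
Systems with long-range interactions are expected to undergo one violent
relaxation and then to remain in a quasi-stationary state (QSS). We prove that,
for the Vlasov dynamics of the Hamiltonian Mean-Field model, this scenario
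fails arbitrarily close to every smooth solution that damps to a stable
homogeneous state in both time directions. A perturbation that is arbitrarily
small in $L^1$ gives a bounded solution that returns near the original,
possibly strongly magnetized, distribution infinitely often. The revivals can
follow any prescribed infinite sequence drawn from a finite family of
compatible states. No external force is applied. The time average and the
variance of the magnetization both vanish, so they do not distinguish these
solutions from a steady non-magnetized QSS.

\keywords{Vlasov equation ; long-range interactions ; echoes ; recurrence}
\end{abstract}

\section{Introduction}

Collisions act slowly in a large system with long-range interactions, and the
Vlasov equation governs its motion for a long time. In the usual picture, a
short phase of violent relaxation leads to a quasi-stationary state (QSS), which
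only finite-size effects can end~\cite{yamaguchi2004}.

De Buyl~\cite{debuyl} compared three theories of the QSS in the Hamiltonian
Mean-Field (HMF) model: Lynden-Bell statistics~\cite{lb,antoniazzi}, a BGK-like
construction~\cite{dmr} and the core-halo ansatz~\cite{pl}. He pointed out that
each returns a time-independent distribution and thus misses the oscillations
seen in simulations, and that a non-steady QSS is described by the variance of
the magnetization as well as by its mean. The counter-rotating clusters of
Ref.~\cite{yamaguchi2011} describe oscillations but do not predict them.

We show in this work that there is an obstruction to prediction itself. Even
where the system does relax to a homogeneous QSS, no finite accuracy in $L^1$ on
the initial condition determines the late magnetization. A single solution can
leave that QSS infinitely often, with an amplitude that does not shrink with
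the perturbation and in an order chosen at will.

Rigorous results on damping go back to Refs.~\cite{cm,mv}. For the HMF model,
see Refs.~\cite{fr,bcr} for homogeneous states and Ref.~\cite{frs} for magnetized
ones. The closest results in the opposite direction concern the Vlasov--Poisson
equation. Lin and Zeng~\cite{lz} found undamped waves near homogeneous states,
with a field that vanishes with the perturbation. Bedrossian~\cite{bedrossian}
built long but finite chains of small echoes. Luo~\cite{luo} obtained infinitely
many echo cascades in one solution, whose field nevertheless decays. The
revivals constructed here do not decay, may have an amplitude close to the
maximal value $1$, and restore the whole distribution in a strong norm.

We first state the result. We then build it from a self-generated echo, and
finally discuss its consequences for theories of the QSS.

\section{The model and its recurrent solutions}

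Let $x=(\theta,p)\in\mathbb T\times\mathbb R$ and write the magnetization, or
field, as $m=m_x+im_y$. The Vlasov equation of the HMF model~\cite{ar} is
\begin{equation}\label{vl}
\partial_tf+p\,\partial_\theta f+\IM(me^{-i\theta})\,\partial_pf=0~,\qquad
m(t)=\int f(t,x)\,e^{i\theta}dx~.
\end{equation}
It is globally well posed in $L^1$, with $f$ constant along characteristics. We
allow any mass during the proofs. The equation is invariant under rotations,
under the mirror symmetry $f^R=f(-t,-\theta,p)$, and under the scaling
\begin{equation}\label{scale}
f\mapsto\lambda f(\lambda t,\theta,p/\lambda)~,\qquad
m\mapsto\lambda^2m(\lambda t)~,
\end{equation}
which multiplies the mass by $\lambda^2$.

With $\jb p=(1+p^2)^{1/2}$, set
\[
\|h\|_n=\max_{i+j\le n}\sup\jb p^4|\partial_\theta^i\partial_p^jh|~,\qquad
\nw h=\int\jb p^2|h|\,dx\le C\|h\|_0~.
\]
The norm $\nw\cdot$ controls mass, momentum, energy and magnetization. Let $\X$
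be the Fr\'echet space of real functions with all $\|h\|_n$ finite. We write
$h\av(p)$ for the average over $\theta$,
$\hat h(k,\xi)=\int he^{i(k\theta+\xi p)}dx$, and $U_t(\theta,p)=(\theta+tp,p)$
for free motion. We call $h\in\X$ \emph{stable} if $h\av$ satisfies Penrose's
criterion:
\[
\int_0^\infty K_h(t)e^{-zt}dt\ne1\quad\text{for }\RE z\ge0~,\qquad
K_h(t)=\tfrac t2\,\hat h(0,t)~.
\]

A solution with $f(0)\in\X$ \emph{relaxes in the future} if $m$ decays faster
than any power as $t\to+\infty$ and the \emph{outgoing state}
$f_+=\lim f(t)\circ U_t$ is stable. The limit exists by Sect.~\ref{s:resp}, and
the QSS is $f_+\av$. Relaxation in the past and the \emph{incoming state} $f_-$
are defined in the same way. A solution is \emph{admissible} if it is
nonnegative, of Schwartz class, and relaxes in both directions. For data that
are even in $\theta$ or in $p$, one direction implies the other. Finally, a
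\emph{dephasing} of $h$ is a function $h(\theta+\vartheta(p),p)$, where
$\vartheta$ is smooth and its derivatives of order $\ge1$ are bounded.

\begin{theorem}\label{main}
Let $f\ge0$ be a Schwartz solution of unit mass that relaxes in the future. Let
$g^1,\dots,g^J$ be admissible solutions whose outgoing states are dephasings of
$f_+$. Choose $\varepsilon>0$ and any sequence $\sigma_1,\sigma_2,\dots$ in
$\{1,\dots,J\}$. There exist a bounded solution $\tilde f\ge0$ of unit mass, with
magnetization $\tilde m$, times $t_n\to\infty$ and functions $g^j_*$ such that:
\begin{enumerate}
\item[(a)] $\nw{\tilde f(0)-f(0)}<\varepsilon$, and
$\nw{\tilde f(t_n)-g^{\sigma_n}(0)}<\varepsilon$ for every $n$;
\item[(b)] $\nw{\tilde f(t_n)-g_*^{\sigma_n}}\to0$, and
$\|g_*^j-g^j(0)\|_0<\varepsilon$ for every $j$;
\item[(c)] $T^{-1}\int_0^T|\tilde m|\,dt\to0$ as $T\to\infty$.
\end{enumerate}
\end{theorem}

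If $f$ is admissible, the choice $J=1$, $g^1=f$ gives a solution that comes back
within $\varepsilon$ of $f(0)$ infinitely often. This covers strongly magnetized
initial conditions, and other choices give revivals that are much larger than
anything in the unperturbed motion.

\begin{corollary}\label{cor}
(i) For every Schwartz density $h\ge0$ of unit mass, the datum
$\lambda^{-1}h(\theta,p/\lambda)$ generates an admissible solution if $\lambda$ is
large enough. So does every nonnegative Schwartz datum close enough in $\X$ to a
stable homogeneous state.

(ii) For every $\delta>0$ there is an admissible solution $f$ of unit mass with
$\sup_t|m|<\delta$, such that bounded probability densities arbitrarily close to
$f(0)$ in $\nw\cdot$ give $\limsup_{t\to\infty}|\tilde m|>1-\delta$.
\end{corollary}

The solutions of Theorem~\ref{main} repeat the following steps:
\begin{enumerate}
\item Relaxation to a homogeneous QSS.
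\item A weak pulse, emitted by a small population of fast particles that was
hidden in the initial condition.
\item Unmixing of the QSS, which ends in a revival.
\end{enumerate}

\section{Construction of the revivals}

Consider a free particle with angles $\theta_0$ at time $0$ and $\theta$ at time
$\tau$. If it receives a kick $v(\theta)/\tau$ at time $\tau$, its angle at time
$2\tau$ is $2\theta+v(\theta)-\theta_0$. The sawtooth $v\equiv-2\theta$ (mod
$2\pi$) therefore acts as a lens that images $\theta_0$ onto $-\theta_0$. This
is the principle of spin, plasma and beam echoes~\cite{hahn,gom,senli}. It is also
known that external sine and cosine controls generate higher
harmonics~\cite{kps}. Here the kick must be generated by the system, through a
small force with a single harmonic. Moreover, the particles that produce it must
not spoil any later revival.

\subsection{Response to a prescribed field}\label{s:resp}

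Let $\D$ be the space of measurable functions $m:\mathbb R\to\mathbb C$ with
$\sup\jb t^a|m|<\infty$ for all $a$. Let $C_b^\infty$ denote the smooth functions
that are bounded with all their derivatives. For $m\in\D$, let $\Phi_{t,s}$ be the
flow of $\dot\theta=p$, $\dot p=\IM(me^{-i\theta})$. The maps
$X_t=U_{-t}\circ\Phi_{t,0}$ are generated by a vector field whose $C^n$ norm is
$O(\jb t^{n+1}|m(t)|)$. Hence $X_t-{\rm id}$ is bounded in $C_b^\infty$, and $X_t$
tends faster than any power to limits $X_\pm$ as $t\to\pm\infty$. A transported
density satisfies $f(0)=f_\pm\circ X_\pm$. Thus $f_-=f_+\circ S$, where
$S[m]=X_+\circ X_-^{-1}$ is the \emph{scattering map}.

Label a particle by its image $x$ under $X_+$. Its angle is
$\Theta(t)=\theta+tp+u(t)$, where
\begin{equation}\label{u}
u(t)=\int_t^\infty(s-t)\IM\big(m(s)e^{-i\Theta(s)}\big)\,ds
\end{equation}
decays faster than any power in $C_b^\infty$ as $t\to+\infty$. For $t\le0$ the
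incoming labels, given by $X_-$, have the same property. The response of an
outgoing state $h$ is
\[
B[h,m](t)=\int h\,e^{i\Theta(t)}dx~,
\]
and self-consistency reads $m=B[h,m]$. The flows and $S$ depend smoothly on
$m\in\D$, with each derivative bounded on bounded sets. The same holds for
$B:\X\times\D\to\D$, by integration by parts in $p$, with outgoing labels for
$t\ge0$ and incoming labels for $t\le0$. For the time shift $T_cm=m(\cdot+c)$ we
have
\begin{equation}\label{cov}
S[T_cm]=U_c\circ S[m]\circ U_{-c}~,\qquad T_cB[h,m]=B[h\circ U_{-c},T_cm]~.
\end{equation}

A force at time $s$ acts on $\Theta(t)$ through
$\partial\theta(t)/\partial p(s)$, which is the Poisson bracket
$\{\Theta(s),\Theta(t)\}$. The derivative of $B$ in $m$ is therefore
\begin{equation}\label{DB}
\begin{aligned}
(DB\,w)(t)&=\int_t^\infty\big(k_+(t,s)\bar w(s)-k_-(t,s)w(s)\big)\,ds~,\\
k_\pm(t,s)&=\frac12\int h\,\{\Theta(s),\Theta(t)\}\,
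e^{i(\Theta(t)\pm\Theta(s))}dx~.
\end{aligned}
\end{equation}
The kernels do not depend on the choice of labels. For $0\le t\le s$, the bracket
equals $t-s+O(\jb{t-s}\jb t^{-a})$ in $C_b^\infty$ for every $a$. Integration by
parts gives, uniformly on bounded sets,
\begin{equation}\label{ker}
\big|k_-(t,s)+\overline{K_h(s-t)}\big|+|k_+(t,s)|\le C_a\jb t^{-a}\jb s^{-a}~.
\end{equation}
For $t\le s\le0$ the same bound holds with $K_{h\circ S}$ in place of $K_h$.

If $h$ is stable, the Paley--Wiener theorem~\cite[Chap.~2]{gls} says that the
resolvent $\Gamma=K_h+K_h*\Gamma$ belongs to $L^1(\mathbb R_+)$. The identity
$t\Gamma=(\delta_0+\Gamma)*(\delta_0+\Gamma)*(tK_h)$ shows by induction that all
its moments are finite. Stability is an open condition, and these bounds are
locally uniform in $h$. Applying the resolvent and then Gronwall's lemma, we get
for bounded $w$ on $[t_1,t_2]$, with $t_2\le\infty$,
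\begin{equation}\label{volt}
\Big|w(t)-\int_t^{t_2}\overline{K_h(s-t)}\,w(s)\,ds\Big|\le r+\int_t^{t_2}E\,|w|\,ds
\ \Longrightarrow\ \sup|w|\le Cr~.
\end{equation}
Here $r$ is a constant, $E(s)\ge0$, and $C$ depends only on $\|\Gamma\|_{L^1}$ and
$\int E$.

\subsection{Relaxing solutions}

The next two lemmas are variants of the results of Refs.~\cite{cm,bcr} and
Ref.~\cite{fr}, respectively. We prove them because we need large data and decay
to all orders. The mirror symmetry gives their counterparts in the past.

\begin{lemma}\label{fvp}
Every stable $h$ is the outgoing state of exactly one solution that relaxes in
the future. The datum $f(0)\in\X$ and the field on $t\ge0$, in the topology of
$\D$, depend continuously on $h$.
\end{lemma}

\begin{proof}
Consider fields with $|m|\le t^{-8}$ on $[T,\infty)$. By (\ref{u}), $u(t)=O(t^{-2})$
in $C^4$. Three integrations by parts bound the left side of (\ref{ker}) by
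$Ct^{-1}\jb{t-s}^{-2}+C\jb{t-s}(t+s)^{-3}$, whose integral over $s\ge t$ is at most
$C/T$. Let $\mathcal Kw=\int_t^\infty\overline{K_h(s-t)}w(s)ds$. Since only times
$s\ge t$ enter, the map
\[
m\mapsto(1-\mathcal K)^{-1}\big(B[h,m]-\mathcal Km\big)
\]
has Lipschitz constant $C/T$ in every norm $\sup t^a|m|$, with $C$ independent of
$a\ge0$. The image of $0$ decays faster than any power. For large $T$, locally
uniformly in $h$, the iterates of $0$ stay in the set considered and converge in
all these norms. Every rapidly decaying fixed point lies in that set for large
$T$, which gives uniqueness. Continuity in $h$ follows from the contraction and
the linearity of $B$ in $h$. The Cauchy problem extends the solution to $t<T$.
\qed
\end{proof}

\begin{lemma}\label{ivp}
The data that relax in the future form an open subset of $\X$. On it, $f_+$ and
the field on $t\ge0$ depend continuously on $f(0)$.
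\end{lemma}

\begin{proof}
Let $f$ relax and let $f^i(0)\to f(0)$. Fix a large $T$. For large $i$, the function
$h(s)=f^i(s)\circ U_s$ satisfies $\|h(T)-f_+\|_{10}\le1/T$. By (\ref{vl}), the field
$m$ of $f^i$ obeys
\[
m(t)=\hat h(T;1,t)+\int_T^t\frac{t-s}2\Big[m(s)\hat h(s;0,t-s)
-\bar m(s)\hat h(s;2,t+s)\Big]ds~.
\]
Suppose that $|m(s)|\le s^{-8}$ and $|m(s)|\le\bar Cs^{-a}$ on $[T,t]$, with $a\ge8$.
The transport estimate
$\frac d{ds}\|h\|_n\le C_n|m|(s^2\|h\|_n+s^{n+1}\|h\|_1)$ gives
\[
\|h(s)\|_4\le C~,\qquad\|h(s)-f_+\|_3\le C/T~,\qquad\|h(s)\|_{a+2}\le C_as^4~.
\]
No constant depends on $i$, and $C$ depends neither on $a$ nor on $T$. For $a=8$ and
$\bar C=1$, the constant $C_a$ is also independent of $T$.

The term $\hat h(T;1,t)$ and the term with $\hat h(s;2,t+s)$ are thus
$O(t^{-a-1})$. In the remaining term, the kernel differs from $K_{f_+}(t-s)$ by at
most
\[
\min\big(C_as^4\jb{t-s}^{-a-1},\ C\jb{t-s}^{-3},\ CT^{-1}\jb{t-s}^{-2}\big)~.
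\]
Use these three bounds for $s\le t/2$, for $t/2\le s\le t-\sqrt t$ and for
$s\ge t-\sqrt t$, respectively. Then apply the resolvent of $K_{f_+}$, whose tail
beyond $\sqrt t$ is smaller than any power of $1/t$. The result is
\[
|m(t)|\le C_at^{-a-1}+CT^{-1}\sup\{|m(s)|:\ \max(T,t-2\sqrt t)\le s\le t\}~.
\]
For $a=8$ and large $T$ the right side is at most $t^{-8}/2$. By continuity,
$|m|\le t^{-8}$ for all $t\ge T$. For general $a$, multiply by $t^{a+1}$. As
$(t/s)^{a+1}\le2$ in the supremum for large $t$, the last term is absorbed and the
decay improves from $a$ to $a+1$.

The fields of the $f^i$ are therefore bounded in $\D$ on $t\ge0$. They converge
locally uniformly, hence in $\D$. It follows that $f^i_+\to f_+$, and $f^i_+$ is
stable for large $i$.
\qed
\end{proof}

\subsection{Fast particles}

The fast particles must cross each revival without being stirred. The first
lemma is a form of adiabatic invariance to all orders~\cite{lenard}.

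\begin{lemma}\label{fast}
Let $m$ range over a family of fields on which each derivative $m^{(n)}$, $n\ge0$,
is bounded in $\D$. Write $S[m]=(\theta+A,p+b)$. Then $b$, $A-A\av$ and all their
derivatives decay faster than any power of $|p|$, uniformly in $m$.
\end{lemma}

\begin{proof}
By (\ref{cov}), the displacements for $T_cm$ are $(A+cb)\circ U_{-c}$ and
$b\circ U_{-c}$. Their derivatives in $c$ are bounded in $C_b^\infty$. Hence
$(p\partial_\theta)^nb$ and $(p\partial_\theta)^nA$ are bounded in $C_b^\infty$ for
every $n$. This proves the claim for $A-A\av$ and $b-b\av$. Since $S$ comes from
a Hamiltonian flow, it preserves $\oint p\,d\theta$, that is,
$\int b\,(1+\partial_\theta A)\,d\theta=0$. This gives the claim for $b\av$.
\qed
\end{proof}

\begin{lemma}\label{reg}
Let $g$ be admissible, and let $\rho(p)\ge0$ be Schwartz functions that tend to $0$
in $\X$. The solutions with incoming states $g_-+\rho$ are eventually admissible.
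Their fields $m$ tend to that of $g$ in $\D$, and each $m^{(n)}$ remains bounded in
$\D$.
\end{lemma}

The point is that $\rho$ need not be bounded in the Schwartz space.

\begin{proof}
Only the last claim is not contained in Lemmas~\ref{fvp} and~\ref{ivp}. By the
mirror symmetry we may add $\rho$ to the outgoing state, $h=g_++\rho$. For each
fixed $\rho$, we have $m^{(n)}\in\D$ by induction. Indeed, (\ref{vl}) expresses
$m^{(n)}$ as $\int f(ip)^ne^{i\theta}dx$ plus terms that contain a lower derivative
of $m$ as a factor.

Now differentiate $T_cm=B[h\circ U_{-c},T_cm]$ $n$ times at $c=0$. This gives
$w=DB\,w+r$ for $w=m^{(n)}$. The term $r$ involves lower derivatives of $m$, the
state $h$, and the functions $(p\partial_\theta)^jh=(p\partial_\theta)^jg_+$ with
$j\ge1$. By induction, $r$ is bounded in $\D$. On $t\ge0$, (\ref{ker}) and
(\ref{volt}) bound $\sup|w|$. Then (\ref{ker}) shows that $(1-\mathcal K)w$ is
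bounded in $\D$ there, and so is $w$. On $t\le0$, the contribution of $s\ge0$ to
(\ref{DB}) is now bounded in $\D$, and the argument is repeated with the incoming
state.
\qed
\end{proof}

\subsection{A self-generated lens}

From now on $\tau\to\infty$. A quantity is \emph{negligible} if each of its
seminorms is $O(\tau^{-a})$ for every $a$. Fix an even integer $n_0\ge2$ and
functions $q_j\in C_c^\infty(\mathbb R)$, where $j=2,4,\dots,n_0$. Set
\begin{equation}\label{v}
v(\theta,p)=\partial_\theta\RE\sum_je^{ij\theta}\int q_j(t)e^{ijpt}dt~,\qquad
\Omega=\tau^{1/(100n_0^2)}~.
\end{equation}

\begin{proposition}\label{lens}
Let $F\in\X$ depend on $p$ only. There are continuous fields $\mu\to0$ in $\D$ and
densities $d\ge0$, with $d\to0$ in $\X$ and support in $\Omega/4\le|p|\le3\Omega^2$,
such that:
\begin{enumerate}
\item[(i)] if $S[\mu]=(\theta+A,p+b)$, then $\tau b-v$ and all its derivatives tend
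to $0$ uniformly on $|p|\le\sqrt\Omega$;
\item[(ii)] $B[F+d,\mu]-\mu=O(\tau^{-250})$ in $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The field.} Let $\alpha\in C_c^\infty(\mathbb R)$ be real and equal to $1$ on
the supports of the $q_j$. Let $\kappa=\Omega^{-20n_0}$. We take $\mu=\mu_0+\mu_1$,
a carrier wave plus weaker probe waves:
\[
\mu_0=\kappa\alpha(t)e^{i\Omega t}~,\qquad
\mu_1=\frac1\tau\sum_j\Big(\frac{\Omega^2}\kappa\Big)^{j-1}
\frac{\overline{q_j(t)}}{\gamma_j}\,e^{i(1-j)\Omega t}~.
\]
The constants $\gamma_j>0$ are defined below. Note that $\mu_1=O(\tau^{-3/4})$ and
$\tau^{-3/4}\le\kappa$.

Consider the carrier alone, with incoming labels and $|p|\le\sqrt\Omega$. Put
$\omega=p-\Omega$ and $\psi=\theta+\omega t$. The angle is
$\Theta_0=\Omega t+\psi+u$, where $\ddot u=-\kappa\alpha\sin(\psi+u)$ and $u=0$ in
the distant past. Expand
\[
e^{i(\psi+u)}=\sum_lc_l(t,p)e^{il\psi}~.
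\]
As a function of $(t,\psi,\omega)$, $u$ satisfies $T_cu[\alpha]=u[T_c\alpha]$, so
time derivatives produce no power of $\omega$. For bounded $t$, all derivatives of
$c_l$ in $(t,p,\kappa)$ therefore decay faster than any power of $|l|$, uniformly
in $\Omega$.

The term of order $\kappa^n$ in $iu$ contains only harmonics $|l|\le n$ of $\psi$.
Call its top coefficient $u_n$. Then $c_j=\kappa^{j-1}y_j+O(\kappa^j)$ for $j\ge1$,
where
\[
\sum_{j\ge1}y_jY^j=Y\exp\sum_{n\ge1}u_nY^n~,\qquad
(\partial_t+in\omega)^2u_n=-\tfrac12\alpha y_n~,
\]
the first equation being an identity of formal series. Integration by parts in
the solution of the second equation gives, by induction,
\[
y_n=\Omega^{-2(n-1)}\big(\gamma_n\alpha^{n-1}+o(1)\big)~,\qquad
u_n=\Omega^{-2n}\Big(\frac{\gamma_n\alpha^n}{2n^2}+o(1)\Big)~,
\]
with all derivatives. The constants are determined recursively by
$\sum\gamma_jY^j=Y\exp\sum\gamma_nY^n/(2n^2)$, so they are positive. As
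$\kappa\Omega^{2n_0}\to0$, we get $c_j=(\kappa/\Omega^2)^{j-1}(\gamma_j+o(1))$ on
the support of $q_j$.

By Lemma~\ref{fast}, applied in the frame moving at velocity $\Omega$, the carrier
alone changes $p$ by a negligible amount. First-order perturbation in $\mu_1$ then
gives, with all derivatives,
\[
b=\partial_\theta\RE\int\bar\mu_1\,e^{i\Theta_0}dt+O(\tau^{-3/2})~.
\]
In this integral, probe $j$ and harmonic $l$ oscillate at the frequency
$(j-l)\Omega+lp$. The terms with $|l|>\Omega^{1/4}$ are negligible by the decay of
$c_l$. The other terms with $l\ne j$ are negligible by integration by parts. The
terms $l=j$ give $(v+o(1))/\tau$, which proves (i).

\emph{The source of the field.} Let $\mathcal P$ be the space of smooth functions
$r(t,\varphi)=\sum_{n\ {\rm odd}}r_n(t)e^{in\varphi}$ that are Schwartz in $t$. Put
$r^\varphi(t)=r(t,\varphi+\Omega t)$. Then $\mu=M^0$, with $M=O(\kappa)$ in
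$\mathcal P$. Define
\[
L_\varphi r(\theta,p)=\frac1{2\pi^2}\RE\Big[e^{-i\theta}\sum_ne^{in\varphi}
\int r_n(t)e^{-i(p-n\Omega)t}dt\Big]~.
\]
Fourier inversion gives $B[L_\varphi r,0]=r^\varphi$. Each norm
$\|L_\varphi r\|_n$ is at most $\Omega^4$ times a seminorm of $r$. Let
\[
(Q_Mr)(t,\varphi)=r(t,\varphi)-B\big[L_{\varphi-\Omega t}\,r,\,
M^{\varphi-\Omega t}\big](t)~,
\]
so that $(Q_Mr)^0=r^0-B[L_0r,\mu]$ and $Q_0=0$. Rotation by $\pi$ shows that
$Q_Mr$ has only odd harmonics in $\varphi$. The identities
\[
(L_\varphi r)\circ U_{-c}=L_{\varphi+\Omega c}T_cr~,\qquad
T_c(M^\varphi)=(T_cM)^{\varphi+\Omega c}
\]
and (\ref{cov}) give $T_cQ_Mr=Q_{T_cM}T_cr$. Time derivatives thus fall on $M$ and
$r$ and produce no power of $\Omega$. It follows that each seminorm of $Q_Mr$ in
$\mathcal P$ is at most $C\kappa\Omega^4$ times a seminorm of $r$.

Take cutoffs $0\le\chi_1,\chi_2\le1$ in $p$, with uniformly bounded derivatives.
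The first equals $1$ on $\Omega/2\le|p|\le\Omega^2$ and is supported in
$\Omega/3\le|p|\le2\Omega^2$. The second equals $1$ on this last set and is
supported in $\Omega/4\le|p|\le3\Omega^2$. Let $\rho=\sqrt\kappa\,\chi_2$, so that
$\|\rho\|_n=O(\Omega^{-12})$. Since $B[F+\rho,0]=0$, the argument above shows that
\[
r_*(t,\varphi)=M(t,\varphi)-B[F+\rho,M^{\varphi-\Omega t}](t)
\]
is $O(\kappa)$ in $\mathcal P$. With $r=\sum_{0\le i<I}Q_M^ir_*$ we obtain
\[
B[F+\rho+L_0r,\mu]=\mu-(Q_M^Ir_*)^0~.
\]
The error is $O(\tau^{-250})$ for a large fixed $I$, because
$\kappa\Omega^4\le\Omega^{-36}$. The function $L_0r$ is concentrated near the odd
multiples of $\Omega$, and $(1-\chi_1)L_0r$ is negligible in $\X$. Moreover
$|L_0r|\le C\kappa$. Hence $d=\rho+\chi_1L_0r$ is nonnegative for large $\tau$ and
has the required properties.
\qed
\end{proof}

\subsection{Joining two relaxations}

\begin{proposition}\label{join}
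Let $f\ge0$ be a Schwartz solution that relaxes in the future, and let $g$ be
admissible. Denote their fields by $m_f$ and $m_g$. Suppose that $f_+$ is a
dephasing of $g_-(-\theta,p)$. Let $\eta>0$ and let $\mathcal U$ be a neighborhood
of $g_+$ in $\X$. For all large $\tau$ there is a Schwartz solution $f'\ge0$, with
field $m'$, that relaxes in the future and satisfies
\begin{gather*}
\nw{f'(0)-f(0)}<\eta~,\qquad\nw{f'(2\tau)-g(0)}<\eta~,\\
\int_0^\infty|m'|<\int_0^\infty|m_f|+\int_{\mathbb R}|m_g|+\eta~.
\end{gather*}
Moreover, $f'_+$ is a dephasing of an element of $\mathcal U$.
\end{proposition}

The last property is what allows us to iterate. To obtain it we prescribe the
future of $f'$ and solve backward, so that the defects of the lens end up in the
initial condition.

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in
$[-1,1]$. Write $f_+(\theta,p)=g_-(\vartheta(p)-\theta,p)$ and $F=g_-\av$. The
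symbol $\approx$ denotes equality up to an error that is negligible in $\X$.

\emph{Step 1: choice of the lens.} For a given $v$, put
\[
G(\theta,p,\varphi)=g_-\big(2(\theta+\varphi)+v(\theta+\varphi,p)-\theta,\,p\big)~,
\]
and let $\bar G$ be its average over $\varphi\in\mathbb T$. We claim that $v$ of the
form (\ref{v}) can be chosen so that
\begin{equation}\label{good}
\bar G-f_+\ \text{ in }\X\qquad\text{and}\qquad\int\jb p^2|G-f_+|\,dx\,d\varphi
\end{equation}
are both as small as we wish.

The sums $Z(y)=\sum_{1\le l\le n_0/2}2(-1)^l\sin(2ly)/l$ are uniformly bounded. As
$n_0\to\infty$ they tend almost everywhere to the $\pi$-periodic extension of $-2y$
from $|y|<\pi/2$. Thus $2y+Z(y)\to0$ modulo $2\pi$. Try
$v=\chi(p/R)Z(\theta-\vartheta(p)/2)$. In the variable
$y=\theta+\varphi-\vartheta/2$,
\[
G=g_-\big(\vartheta(p)-\theta+2y+\chi(p/R)Z(y),\,p\big)~.
\]
No derivative falls on $Z$ when we differentiate the average over $y$. Dominated
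convergence therefore shows that (\ref{good}) tends to zero as $n_0,R\to\infty$.
Fourier transforms of $C_c^\infty$ functions are dense in the Schwartz space, so a
small further change puts $v$ in the form (\ref{v}). We now fix $v$.

\emph{Step 2: the profiles.} Take $\mu$ and $d$ from Proposition~\ref{lens}, and set
$\rho=d\av$ and $S_1=S[\mu]=(\theta+A,p+b)$. Let $m_2$ and $S_2$ be the field and the
scattering map of the solution with incoming state $g_-+\rho$. By
Lemmas~\ref{fast} and~\ref{reg}, on $|p|\ge\Omega/8$ the map $S_2$ differs
negligibly from $(\theta+A_2(p),p)$, with $A_2$ bounded in $C_b^\infty$.

The \emph{profile about $c$} of a density $f(t)$ is $f(t)\circ U_{t-c}$. It is
constant during free motion. The intended profiles are
\begin{align*}
h_2&=g_-+d\circ U_{-\tau}&&\text{about $2\tau$, before the revival,}\\
h_3&=h_2\circ S_2^{-1}&&\text{about $2\tau$, after the revival,}\\
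h_1&=h_2\circ U_\tau\circ S_1&&\text{about $\tau$, before the lens,}\\
h_0&=h_1\circ U_\tau&&\text{about $0$, before the lens.}
\end{align*}
Because $g_-$ is Schwartz and $d$ is supported in $|p|\ge\Omega/4$,
\begin{gather}
h_3\approx g_-\circ S_2^{-1}+d(\theta-A_2(p)-\tau p,\,p)~,\qquad
h_1\approx H(\theta,p,\tau p)~,\label{h3}\\
H(\theta,p,\varphi)=\chi(p/\sqrt\Omega)\,g_-(\theta+A+\tau b+\varphi,\,p+b)
+d\circ S_1~.\notag
\end{gather}
The displacements $A$ and $b$ tend to $0$ in $C_b^\infty$, as $\mu\to0$. By
Proposition~\ref{lens}(i), $H(\theta+\varphi,p,\varphi)\to G$ in $\X$, together with
all derivatives in $\varphi$. The $\varphi$-average $\bar H$ of this function
tends to $\bar G$, which is stable since $\bar G\av=F$. Let $m_0$ be the field on
$t\ge0$ of the solution with outgoing state $\bar H$, given by Lemma~\ref{fvp}.

By (\ref{h3}), $\hat h_3(1,\xi)$ is negligible as a Schwartz function on
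$\xi\ge\tau/5$. We can thus cancel it on $\xi\ge\tau/4$ by subtracting
$2\RE(z_1(p)e^{-i\theta})$, with $z_1$ negligible in the Schwartz space. To keep
the density nonnegative we add
$z_0(p)=2\sum_{n\in\mathbb Z}\chi(p-n)\sup_{[n-1,n+1]}|z_1|$, which is also
negligible. This gives a Schwartz function $h_4\ge0$ with $h_4\approx h_3$.

Let $t_*=2.3\,\tau$, and let $f'$ be the solution of (\ref{vl}) whose profile about
$2\tau$ at time $t_*$ is $h_4$. For $t\ge t_*$ it moves freely, with $m'=0$, so
$f'_+=h_4\circ U_{2\tau}$. With
$\tilde\vartheta=(1-\chi(4p/\Omega))(\tau p+A_2(p))$, Eq.~(\ref{h3}) gives
\[
h_4(\theta+\tilde\vartheta(p),p)\approx g_-\circ S_2^{-1}+d\ \longrightarrow\ g_+
\quad\text{in }\X~.
\]
Hence, for large $\tau$, $f'_+$ is stable and is a dephasing of an element of
$\mathcal U$.

\emph{Step 3: an approximate solution.} Cover $[0,t_*]$ by five windows, with
radius $0.3\,\tau$ around $c=0,\tau,2\tau$ and radius $0.2\,\tau$ around
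$c=\tau/2,3\tau/2$. The centers cut $[0,t_*]$ into nine half-windows. Let $m^a$ equal
$m_0(t)$, $\mu(t-\tau)$ and $m_2(t-2\tau)$ on the first three windows listed, and
$0$ on the other two. We cut it off continuously within distance $1$ of the window
ends, which changes the flows negligibly. Let $f^a$ be transported by $m^a$, with
$f^a(t_*)=f'(t_*)$.

On a half-window to the right of $c$ use outgoing labels, and to the left use
incoming labels. The angle is then $\theta+(t-c)p+u(t)$, with $u$ bounded in
$C_b^\infty$. The density of labels is, up to a negligible error, the following
function evaluated at $\varphi=\Lambda p$.
\[
\begin{array}{l|l|c|l}
\text{center, side}&\text{density}&\ \Lambda\ &\varphi\text{-average}\\\hline
0,\ \text{right}&H(\theta+\varphi,p,\varphi)&\tau&\bar H\\
\tau/2,\ \text{both}&H(\theta+\varphi,p,2\varphi)&\tau/2&\pi\text{-periodic in }\theta\\
\tau,\ \text{left}&H(\theta,p,\varphi)&\tau&\approx(F+d)\circ S_1\\
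\tau,\ \text{right}&g_-(\theta+\varphi,p)+d(\theta,p)&\tau&F+d\\
3\tau/2,\ \text{both}&g_-(\theta+\varphi,p)+d(\theta-\varphi,p)&\tau/2&F+\rho\\
2\tau,\ \text{left}&g_-(\theta,p)+d(\theta-\varphi,p)&\tau&g_-+\rho\\
2\tau,\ \text{right}&g_-\circ S_2^{-1}+d(\theta-A_2-\varphi,p)&\tau&
\approx(g_-+\rho)\circ S_2^{-1}
\end{array}
\]
All these functions are bounded in $\X$, with their derivatives in $\varphi$.

Let $t$ and $s$ lie in one half-window. Then $|t-c|+|s-c|\le4\Lambda/5$. A Fourier
mode $e^{il\varphi}$ with $l\ne0$ therefore contributes to the magnetization, and
to $k_\pm(t,s)$, an integral whose frequency in $p$ is at least $|l|\Lambda/5$ and
whose amplitude is $O(\tau)$ with all derivatives. The sum of these contributions
is negligible, so only the last column matters. This has two consequences.

First, the magnetization of $f^a$ equals $m^a+O(\tau^{-250})$ on $[0,t_*]$. This
follows from the definitions of $m_0$ and $m_2$, from Proposition~\ref{lens}(ii),
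and from the absence of a first harmonic in the windows around $\tau/2$ and
$3\tau/2$.

Second, (\ref{ker}) holds on each half-window, with times measured from $c$ and up
to a negligible error. The $\theta$-averages of the last column tend to $F$ or to
$g_+\av$, which are stable. So (\ref{volt}) applies on each half-window, with a
constant independent of $\tau$.

\emph{Step 4: the exact solution.} Let $w=m'-m^a$ and $W(t)=\sup_{[t,t_*]}|w|$, so
that $W(t_*)=0$. Within one window the differential of the flow of $m^a$ is
$O(\tau^2)$. Between any two times in $[0,t_*]$ it is therefore $O(\tau^{10})$, and
so are $k_\pm$.

Compare the characteristics of $m'$ and $m^a$ that meet at time $t_*$. As long as
$W\le\tau^{-150}$, Duhamel's formula shows that their distance is $O(\tau^{11}W)$,
and that it differs from its linearization in $w$ by $O(\tau^{33}W^2)$. Hence
\[
w(t)=\int_t^{t_*}(k_+\bar w-k_-w)\,ds+O\big(\tau^{-250}+\tau^{33}W(t)^2\big)~.
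\]
Apply (\ref{volt}) to the nine half-windows in turn, starting from the last. On
each, the later half-windows contribute at most $C\tau^{11}$ times the bound
already obtained. This yields
\[
W\le C\tau^{88}\big(\tau^{-250}+\tau^{33}W^2\big)\le C\tau^{-162}~.
\]
By continuity, this bound holds on all of $[0,t_*]$. The inverse flows then differ
by $O(\tau^{-141})$, while $\|f'(t_*)\|_1=O(\tau^2)$. Thus $\nw{f'(t)-f^a(t)}\to0$
uniformly on $[0,t_*]$.

\emph{Step 5: conclusion.} We have $f^a(2\tau)\approx h_2\circ X_-[m_2]$. This tends
to $g(0)$ in $\nw\cdot$, because $\|d\circ U_{-\tau}\|_0=\|d\|_0\to0$ and
$m_2\to m_g$. At time $0$, $f^a(0)\approx h_0\circ X_+[m_0]$, whereas
$f(0)=f_+\circ X_+[m_f]$. Since $\varphi=\tau p$ equidistributes,
\[
\nw{h_0-f_+}\to\frac1{2\pi}\int\jb p^2|G-f_+|\,dx\,d\varphi~.
\]
By Lemma~\ref{fvp}, $m_0$ is close to $m_f$ for large $\tau$ if $\bar G$ is close to
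$f_+$. So $\nw{f'(0)-f(0)}<\eta$ for large $\tau$, provided that (\ref{good}) was
made small enough. Finally,
$\int_0^\infty|m'|\le\int|m_0|+\int|\mu|+\int|m_2|+o(1)$, which gives the bound on
the field.
\qed
\end{proof}

\subsection{Infinitely many revivals}

\begin{proof}[of Theorem~\ref{main}]
Write $g^j_+=f_+(\theta+\vartheta_j(p),p)$. For $h$ near $f_+$, let $g^j[h]$ be the
solution with outgoing state $h(\theta+\vartheta_j(p),p)$. By Lemmas~\ref{fvp}
and~\ref{ivp}, $f_+$ has an open neighborhood $\mathcal V$ in $\X$ on which the
$g^j[h]$ relax in both directions and depend continuously on $h$. We shrink
$\mathcal V$ so that, on it, $\sup|h|$ and the $L^1$ norms of the fields are bounded
and $\|g^j[h](0)-g^j(0)\|_0<\varepsilon/4$.

We construct Schwartz solutions $f^n\ge0$ that relax in the future, such that
$f^n_+$ is a dephasing of some $h^n\in\mathcal V$. Start from $f^0=f$ and $h^0=f_+$.
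Given $f^n$ and $\eta_n>0$, let $g=g^{\sigma_{n+1}}[h^n]$, which is admissible.

Its mirror image satisfies $g^R_\mp(\theta,p)=g_\pm(-\theta,p)$, so
Proposition~\ref{join} applies to $f^n$ and $g^R$. It gives a solution $f'$ whose
outgoing state is a dephasing of some $h'$, as close as we wish to
$g_-(-\theta,p)$. The solution $g'$ with incoming state $h'(-\theta,p)$ is then
admissible and close to $g$.

Apply Proposition~\ref{join} again, to $f'$ and $g'$. It gives $f^{n+1}$ and a time
$t_{n+1}>t_n+(n+1)^2$, where $t_0=0$. The outgoing state $f^{n+1}_+$ is a dephasing
of a function close to $g_+$, hence of some $h^{n+1}\in\mathcal V$ close to $h^n$.
We can arrange that, for all $j$,
\begin{gather*}
\nw{f^{n+1}(0)-f^n(0)}<\eta_n~,\qquad
\nw{f^{n+1}(t_{n+1})-g^{\sigma_{n+1}}[h^n](0)}<\eta_n~,\\
\big\|g^j[h^{n+1}](0)-g^j[h^n](0)\big\|_0<\eta_n~.
\end{gather*}
The $L^1(\mathbb R_+)$ norm of the field increases by at most a fixed constant at
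each step.

On a bounded time interval, solutions depend continuously on the datum in
$\nw\cdot$. So for $n\ge1$ there is $\delta_n>0$ such that any datum within
$\delta_n$ of $f^n(0)$ gives a solution within $\min(\varepsilon/4,1/t_n)$ of $f^n$
on $[0,t_n]$. Choose $\eta_n=2^{-n-3}\min(\varepsilon,\delta_1,\dots,\delta_n)$.

Then $f^n(0)$ converges in $\nw\cdot$ to a nonnegative datum $\tilde f(0)$, within
$\delta_n$ of every $f^n(0)$. It is bounded, because $\sup f^n=\sup h^n$. The
functions $g^j[h^n](0)$ converge in $\|\cdot\|_0$ to limits $g^j_*$. The estimates
above give (a) and (b), once $\varepsilon$ has been divided by the constant in
$\nw\cdot\le C\|\cdot\|_0$. For $t_n\le T\le t_{n+1}$ we have
$\int_0^T|\tilde m|=O(n)$ and $T\ge n^2$, which gives (c).

The mass of $\tilde f$ is within $\varepsilon$ of $1$. The scaling (\ref{scale})
with $\lambda=1+O(\varepsilon)$ makes it equal to $1$. It moves the Schwartz
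functions $f(0)$ and $g^j(0)$ by $O(\varepsilon)$ in $\|\cdot\|_0$, so it suffices
to start from a smaller $\varepsilon$.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
Stable homogeneous states, including $0$, relax in both directions. By
Lemma~\ref{ivp} so do their neighbors in $\X$, in particular $\lambda^{-2}h$ for
large $\lambda$. The scaling (\ref{scale}) preserves admissibility and maps this
datum to $\lambda^{-1}h(\theta,p/\lambda)$. This proves (i).

For (ii), take a smooth probability density $h=\beta(\theta)e^{-p^2}$ with
$|\hat h(1,0)|>1-\delta/2$. Let $h'=h(\theta+n\arctan p,p)$. By van der Corput's
lemma, $\sup_t|\hat h'(1,t)|<\delta/2$ for large $n$. For large $\lambda$, the
solutions with outgoing states $\lambda^{-2}h'$ and $\lambda^{-2}h$ are admissible,
and their fields tend to $0$ in $\D$. As $B$ is continuous and linear in the
density, $\lambda^2$ times these fields tend uniformly to $\hat h'(1,t)$ and
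$\hat h(1,t)$. Rescale the two solutions to unit mass, and apply
Theorem~\ref{main} with the first as $f$ and the second as $g^1$.
\qed
\end{proof}

\section{Discussion and conclusion}

Let $f$ be admissible, of unit mass, with $m(0)=M_0>0$. By Corollary~\ref{cor},
smoothed waterbags of high enough energy are examples, for any $M_0<1$. Take
$g^1=f$ and let $g^2$ be its rotation by $\pi$. Theorem~\ref{main} gives an
arbitrarily close datum whose magnetization comes within $\varepsilon$ of $M_0$ or
of $-M_0$ infinitely often, with any prescribed sequence of signs.

Now let $P(t)$ be any prediction for the magnetization, steady or oscillating,
that is assigned to a whole $\nw\cdot$-neighborhood of $f(0)$. The alternating
sequence of signs and the constant one can be realized with arbitrarily small
perturbations, and the unperturbed magnetization tends to $0$. If $P$ follows the
unperturbed solution within $M_0/4$ at late times, it is therefore wrong by more
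than $M_0/2$ infinitely often for a datum in the same neighborhood. This holds
however small the neighborhood is. For the theories compared in
Ref.~\cite{debuyl}, the conclusion is that no time-independent distribution
describes these solutions at all late times.

The time averages used there do not reveal the failure. By
Theorem~\ref{main}(c), the three terms of the identity
$\langle|m|^2\rangle=|\langle m\rangle|^2+\sigma_m^2$ all vanish, where the brackets
now denote time averages. The revivals also occur at finite particle number $N$.
For particles drawn independently from $\tilde f(0)$, the magnetization converges
to $\tilde m$ on bounded time intervals as $N\to\infty$~\cite{dobrushin}. Any given
number of revivals is thus seen for large $N$, at times that do not depend on $N$.

The result has limits. The perturbations are finely structured, and by
Lemma~\ref{ivp} they cannot be small in $\X$. We do not claim that they are
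typical, and we have no useful bound on the times $t_n$. Revivals from a
magnetized QSS are not treated, and the prediction of the persistent oscillations
seen in simulations remains open. What the theorem shows is that a complete theory
must either use information finer than $L^1$ on the initial condition, or be
statistical, or be restricted to time averages.

\end{document}
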